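\documentclass[11pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\vol}{\operatorname{vol}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\length}{\operatorname{length}}
\newcommand{\voct}{{v_{\rm oct}}}
\newcommand{\vtet}{{v_{\rm tet}}}
\newcommand{\JJ}{\widetilde J}
\newcommand{\HH}{\mathcal H}
\newcommand{\eps}{\varepsilon}

\title[A volumish theorem with optimal upper bounds]{A volumish theorem with optimal upper bounds for alternating virtual links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
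We prove a volumish theorem for all hyperbolic links with a cellularly
embedded alternating diagram on a surface of genus $g\geq1$. The twist
number $t$ is read from a Jones-type polynomial, and the volume is less
than $4\voct\,t$, where the constant is best possible. For fixed
$g\geq2$, the supremum of the volume is
$10\vtet\,t+\frac{13\pi}{7}(g-1)\log t+O(1)$. We also show that the
Jones-Krushkal polynomial cannot give such a theorem when the Tait graphs
are allowed to have loops.
\end{abstract}

\maketitle

\section{Introduction}

The ``volumish'' theorem of Dasbach and Lin \cite{DL} estimates the
volume of a hyperbolic alternating knot in $S^3$ by the two sub-extremal
coefficients of its Jones polynomial. Their absolute values add up to the
twist number $t$, and by \cite{Lackenby,AST} the volume lies between
$\frac{\voct}{2}(t-2)$ and $10\vtet(t-1)$. Here $\vtet\approx1.01494$
and $\voct\approx3.66386$ are the volumes of the regular ideal
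tetrahedron and octahedron. Agol and D.~Thurston showed in the appendix
to \cite{Lackenby} that $10\vtet$ cannot be lowered.

Let $F$ be a closed orientable surface of genus $g\geq1$, and let
$\chi=2-2g$. A diagram $D$ on $F$ of a link $K\subset F\times I$ is
\emph{cellularly embedded} if its regions are disks. It is \emph{weakly
prime} if every disk in $F$ whose boundary meets $D$ transversely in two
points contains no crossing. An alternating diagram with both properties
can be made twist-reduced by flypes, and we write $t$ for the resulting
number of twist regions. By \cite[Theorem~1.4]{KP}, $F\times I-K$ is then
hyperbolic, and its volume $\vol(K)$ satisfies
\begin{equation}\label{Eqn:KP}
\frac{\voct}{2}(t-3\chi)\leq\vol(K)<
\begin{cases}10\vtet\,t&\text{if }g=1,\\ 6\voct\,t&\text{if }g\geq2.\end{cases}
\end{equation}
Hyperbolicity and the lower bound are due to Howie and Purcell \cite{HP}.
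For $g\geq2$, the boundary is taken to be totally geodesic.

Champanerkar and Kofman \cite[Theorem~1.1]{CK} turned \eqref{Eqn:KP} into
a volumish theorem for \emph{strongly reduced} diagrams, which are those
whose Tait graphs have no loops. They expressed a homological twist
number $\tau_F(K)$ by coefficients of the reduced Jones-Krushkal
polynomial $J_K$, and for $g\geq2$ they obtained
$\vol(K)<12\voct\,\tau_F(K)$.

We remove the strongly reduced hypothesis and find the optimal upper
bounds. This requires a change of polynomial: in Section~\ref{Sec:Examples}
we give links with the same $J_K$ whose volumes have arbitrarily large
ratio. We use instead the polynomial $\JJ_K(q,z)$ of
Section~\ref{Sec:Jones}, which sorts state circles by whether they are
contractible. To state the bounds, let $\Lambda$ be the Lobachevsky
function, and put
\[
f(x)=-\int_0^x\log\tan y\,dy=\Lambda(x)+\Lambda\left(\tfrac\pi2-x\right),
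\qquad
\Phi(x)=4f(x)+12f\left(\tfrac\pi6+\tfrac x3\right).
\]
Since $f(\pi/6)=\frac56\vtet$ and $f(\pi/4)=\frac14\voct$, the function
$\Phi$ increases on $[0,\pi/4]$ from $10\vtet$ to $4\voct$.

\begin{theorem}\label{Thm:Intro}
Let $K$ be an oriented link in $F\times I$ with a cellularly embedded,
weakly prime, alternating diagram. Write
$\JJ_K(q,1)=b_nq^n+\cdots+b_mq^m$, where $n$ and $m$ are the lowest and
highest exponents. Then the twist number of $K$ is
\[ t=|b_{n+1}|+|b_{m-1}|+\chi+\eta, \]
where $\eta=0$ if $g\geq2$, and $\eta$ is an integer between $0$ and $4$
determined by $\JJ_K(q,z)$ if $g=1$. Moreover,
\begin{equation}\label{Eqn:all}
\frac{\voct}{2}(t-3\chi)\leq\vol(K)<t\,\Phi\left(\frac{\pi(g-1)}{2t}\right)<4\voct\,t.
\end{equation}
For $g\geq2$ there is a constant $C_g$, depending only on $g$, such that
\begin{equation}\label{Eqn:fixed}
\vol(K)<10\vtet\,t+\frac{13\pi}{7}(g-1)\log t+C_g.
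\end{equation}
\end{theorem}

A cellularly embedded alternating diagram of a hyperbolic link becomes
weakly prime once its removable crossings are untwisted \cite{Adams}. So
Theorem~\ref{Thm:Intro} covers every hyperbolic link with such a diagram.

The upper bounds are optimal in the following sense. Let $V_g(t)$ be the
supremum of $\vol(K)$ over the links in Theorem~\ref{Thm:Intro} with
genus $g$ and twist number $t$.

\begin{theorem}\label{Thm:Sharp}
\begin{enumerate}
\item[(a)] The equality $V_g(t)=t\,\Phi(\pi(g-1)/2t)$ holds for $t=2g$ in
every genus $g\geq2$. For each integer $d\geq7$, it holds for infinitely
many pairs $(g,t)$ with $6t=d(t+\chi)$. In particular, $4\voct$ cannot be
replaced by a smaller constant in \eqref{Eqn:all}.
\item[(b)] For each $g\geq2$, as $t\to\infty$ through all integers,
\[ V_g(t)=10\vtet\,t+\frac{13\pi}{7}(g-1)\log t+O(1). \]
\end{enumerate}
\end{theorem}

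Thus the Agol-Thurston constant is the correct growth rate in every fixed
genus, but no bound of the form $10\vtet\,t+C_g$ holds when $g\geq2$.
In the setting of \cite{CK}, the constant $12\voct\approx43.97$ is
replaced asymptotically by $20\vtet\approx20.30$:

\begin{corollary}\label{Cor:tau}
Let $g\geq2$, and let $K$ have a strongly reduced, twist-reduced diagram
as in Theorem~\ref{Thm:Intro}, with homological twist number $\tau$. Then
\[ \vol(K)<8\voct\,\tau\quad\text{and}\quad
\vol(K)<20\vtet\,\tau+\frac{13\pi}{7}(g-1)\log\tau+C_g', \]
where $C_g'$ depends only on $g$. The constant $20\vtet$ is best possible
for each $g\geq2$.
\end{corollary}

These results are proved at the end of Section~\ref{Sec:Fixed}. We do not
improve the lower bound of Howie and Purcell. It is asymptotically sharp
for $t=2g\to\infty$ (see Example~3), but its best constant in fixed genus
is left open.

\subsection*{Virtual links}
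A hyperbolic link in $F\times I$ admits no destabilization. By
Kuperberg's theorem \cite{Kuperberg}, it is therefore the unique minimal
representative of its virtual link. Hence $g$, $t$, $\JJ_K$ and $\vol(K)$
are invariants of that virtual link, and the results above apply to
hyperbolic alternating virtual links.

\subsection*{Related results}
Bavier and Kalfagianni \cite{BaK} expressed $t$ by the contractible part
of the skein bracket, again for strongly reduced diagrams. Will
\cite{Will} allowed loops, and obtained inequalities between $t$ and the
coefficients of a homological bracket when every twist region has at
least three crossings. Our computation in Section~\ref{Sec:Jones} follows
the method of \cite{DL} and of these papers. The invariance of $t$,
without a formula, also follows from Kindred's virtual flyping theorem
\cite{Kindred}.

The volume estimates in \cite{CK,BaK,Will} all rest on the upper bounds
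in \eqref{Eqn:KP}. Purcell, Reid and Stewart \cite{PRS} obtained the same
constants for fully augmented links. For $g=1$ the constant $10\vtet$ is
sharp \cite{Kwon,PRS}. For $g\geq2$, the best earlier bound that we know
is $6\voct\,t$.

Like these authors, we use the augmented links of Agol and D.~Thurston.
We compute their volumes by the variational principle for circle
packings, which is due in various forms to Colin de Verdi\`ere
\cite{CdV}, Rivin \cite{Rivin}, and Bobenko and Springborn \cite{BS}.
The coefficient $13\pi/7$ comes from adapting to cone surfaces the ball
construction that Sandier \cite{Sandier} and Jerrard \cite{Jerrard}
introduced for Ginzburg-Landau vortices.

\section{The twist number}\label{Sec:twist}

From now on, $D$ is a cellularly embedded, weakly prime, alternating
diagram on $F$ with $c$ crossings. It is checkerboard colorable
\cite{BoK}. The vertices of its Tait graphs $G_A$ and $G_B$ are the
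regions bounded by the circles of the all--$A$ and all--$B$ states. These
graphs are dual, so their numbers of vertices satisfy $v_A+v_B=c+\chi$.
Since $D$ is weakly prime, neither graph has a contractible loop.

\begin{definition}
Two edges of a graph embedded in $F$ are \emph{parallel} if they have
lifts to the universal cover with the same endpoints. Let $e_A$ and $e_B$
be the numbers of parallel classes of edges in $G_A$ and $G_B$.
\end{definition}

This relation is finer than the homological one in \cite{CK}. Two such
lifts form a closed curve. It meets each of its other translates in at
most one point, because the deck group acts freely and has no torsion.
Translates of the disk it bounds cannot be nested, by Brouwer's theorem.
So the interior of this disk embeds in $F$. The same holds for the disk
bounded by a contractible loop.

A \emph{twist region} is a maximal string of bigons of $D$, or a crossing
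which meets no bigon. The diagram is \emph{twist-reduced} if the disk
between any two parallel edges of a Tait graph contains only a string of
bigons joining those two crossings.

\begin{lemma}\label{Lem:twist}
If $D$ is twist-reduced, then $t=(e_A-v_A)+(e_B-v_B)+\chi$.
\end{lemma}
\begin{proof}
A string of bigons cannot close up, since a Tait graph would then be a
cycle, which is not cellularly embedded. Two bigons cannot share an edge,
since a neighborhood of their union would violate weak primality. So the
twist regions partition the crossings, and $D$ has $c-t$ bigons. A class
of $k$ parallel edges bounds $k-1$ consecutive disks. Each is a single
bigon because $D$ is twist-reduced, and every bigon arises once in this
way. Hence $c-t=(c-e_A)+(c-e_B)$. Now use $c=v_A+v_B-\chi$.
\end{proof}

\begin{definition}
Triangulations of $F$ may have loops and multiple edges. A triangulation
is \emph{quasi-simplicial} if its lift to the universal cover has
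neither. It is \emph{$2$--colored} if its vertices are colored $A$ and
$B$ so that no triangle is monochromatic.

Let $D$ be twist-reduced, and collapse each twist region to one crossing.
The dual of the resulting graph has $t$ quadrilateral faces. In each
face, add the diagonal that joins the two regions along the sides of the
twist region. For a twist region with one crossing, choose either
diagonal. This gives a $2$--colored triangulation $T(D)$ with $2t$
triangles, $3t$ edges and $t+\chi$ vertices.
\end{definition}

Since both colors occur, $t+\chi\geq2$, that is, $t\geq2g$.

\begin{lemma}\label{Lem:T}
The triangulation $T(D)$ is quasi-simplicial. Conversely, let $T$ be a
$2$--colored quasi-simplicial triangulation with $2t$ triangles, and let
$k\geq3$. Then $T=T(D_k)$ for a cellularly embedded, weakly prime,
twist-reduced, alternating diagram $D_k$ with $t$ twist regions, each of
which has $k$ crossings.
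\end{lemma}
\begin{proof}
The diagonals are the monochromatic edges of $T(D)$, and they are edges
of the Tait graphs. So no loop is contractible. Two diagonals are not
parallel, because $D$ is twist-reduced. Two parallel bichromatic edges
would bound a disk which contains a crossing and whose boundary meets $D$
twice.

Conversely, each triangle of $T$ has exactly one monochromatic side.
Deleting these edges leaves a bipartite quadrangulation, whose dual is a
checkerboard colored $4$--valent graph. Replace each vertex of the dual
by a twist region with $k$ crossings, whose sides face the ends of the
deleted edge. The coloring determines an alternating diagram $D_k$. The
region at a vertex $v$ of $T$ has at least $\deg v\geq3$ sides, so the
only bigons are the inserted ones.

Consider a contractible simple curve that crosses two distinct edges of
$D_k$ and meets $D_k$ nowhere else. It gives a contractible loop of $T$
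if it passes through a bigon, and two parallel edges of $T$ otherwise.
Both are excluded, so $D_k$ is weakly prime. A $2$--cycle of a Tait graph
cannot pass through a vertex that corresponds to a bigon, as $k\geq3$.
Hence parallel edges of a Tait graph lie in one twist region, and $D_k$
is twist-reduced.
\end{proof}

\section{The homotopy Jones polynomial}\label{Sec:Jones}

For a state $s$ of $D$, let $a(s)$ and $b(s)$ count its $A$-- and
$B$--smoothings. Let $|s|_0$ and $|s|_1$ count its contractible and
non-contractible circles. If $w$ is the writhe of $D$, set
\[
\JJ_K(q,z)=(-1)^wq^{3w/4}\sum_s q^{(b(s)-a(s))/4}
(-q^{1/2}-q^{-1/2})^{|s|_0}z^{|s|_1}.
\]
This is the normalized skein bracket of \cite{BKS}, with each
non-contractible circle replaced by $z$. It is therefore invariant under
isotopy and orientation-preserving diffeomorphism of the thickened
surface.

Let $\lambda_A$ be the number of parallel classes of loops in $G_A$. Put
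$\eta_A=\lambda_A-1$ if $F$ is a torus and some vertex of $G_A$ carries
two non-parallel loops, and put $\eta_A=0$ otherwise. In the first case
those two loops cross once and cut the torus into a disk. So all loops of
$G_A$ lie at that vertex, and $\lambda_A\leq3$. Define $\lambda_B$ and
$\eta_B$ likewise.

\begin{theorem}\label{Thm:coeff}
The lowest terms of $\JJ_K(q,z)$ in $q$ are
\[
\pm q^n\Big(1-\big(e_A-v_A-\eta_A+\lambda_A(z^2-1)\big)q+O(q^{3/2})\Big).
\]
Moreover, $e_A-v_A-\eta_A\geq0$, and $\eta_A$ is determined by $\JJ_K$
and $g$. The corresponding statements hold for the highest terms, with
$G_B$ in place of $G_A$.
\end{theorem}
\begin{proof}
Write $v=v_A$. States correspond to spanning subgraphs $H\subset G_A$,
where the edges of $H$ are the $B$--smoothed crossings. The state $s$ is
the boundary of a regular neighborhood $\HH$ of $H$. Let $|H|$ be the
number of edges, $c(H)$ the number of components, and $g(\HH)$ the total
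genus. Computing $\chi(\HH)$ in two ways gives
\[
\delta:=v+|H|-|s|_0=2(v-c(H))+2g(\HH)+|s|_1.
\]
Divide the state sum by the lowest term of the all--$A$ state. Then $H$
contributes
\[ (-1)^{|H|+\delta}z^{|s|_1}q^{\delta/2}(1+q)^{|s|_0}. \]
In particular, the subgraph with no edges contributes $1+vq+\cdots$.

A connected planar subsurface with at most one non-contractible boundary
circle lies in a disk of $F$. As $G_A$ has no contractible loops, every
$H$ with an edge has $\delta\geq2$. There are three ways to have
$\delta=2$.

\begin{enumerate}
\item[(a)] $c(H)=v-1$, $g(\HH)=0$ and $|s|_1=0$. Each component lies in a
disk, so the edges of $H$ form a non-empty subset of one parallel class
of non-loop edges.
\item[(b)] $c(H)=v$, $g(\HH)=0$ and $|s|_1=2$. Exactly one component has
edges, and capping off its contractible boundary circles gives an
annulus. So the edges form a non-empty subset of one parallel class of
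loops.
\item[(c)] $c(H)=v$, $g(\HH)=1$ and $|s|_1=0$. Then $F$ is a torus, and
the edges are loops at one vertex, taken from at least two classes.
\end{enumerate}
Conversely, each of these sets of edges has $\delta=2$. The sum of
$(-1)^{|H|}$ over the non-empty subsets of one class is $-1$. So (a)
contributes $-(e_A-\lambda_A)q$, and (b) contributes $-\lambda_Az^2q$.
When (c) occurs, it contributes
$\sum_{j\geq2}(-1)^j\binom{\lambda_A}{j}q=\eta_Aq$. This proves the
formula.

Since $G_A$ is connected, $e_A-\lambda_A\geq v_A-1$, which gives the
inequality when $\eta_A>0$. Otherwise it follows from
$e_A-v_A+1\geq2g$, which holds because one edge from each class suffices
to generate $H_1(F)$.

Finally, let $F$ be a torus. The coefficient of $q^{n+1}z^2$ gives
$\lambda_A$, and we may assume $\lambda_A\geq2$. Either all loops lie at
one vertex and $\eta_A=\lambda_A-1$, or the classes lie at distinct
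vertices and $\eta_A=0$. A connected planar subsurface of a torus has
zero or two non-contractible boundary circles. So the subgraphs with
$\delta=|s|_1=4$ are those made of loops from exactly two classes, at two
distinct vertices. The coefficient of $q^{n+2}z^4$ is therefore $0$ in
the first case and $\pm\binom{\lambda_A}{2}$ in the second. For the
highest terms, exchange $A$ with $B$ and $q$ with $q^{-1}$.
\end{proof}

\section{The volume of the augmented link}\label{Sec:Volume}

In this section and the next, $g\geq2$.

\begin{definition}
An \emph{angle structure} on a triangulation $T$ assigns a number
$\alpha\geq0$ to each corner, so that the sum is $2\pi$ at each vertex
and at most $\pi$ in each triangle. For a triangle $\Delta$ with angles
$\alpha_1,\alpha_2,\alpha_3$, put
\[
\eps=\pi-\alpha_1-\alpha_2-\alpha_3,\qquad x_0=\frac\eps4,\qquad
x_i=\frac{\alpha_i}{2}+\frac\eps4,\qquad W(\Delta)=\sum_{j=0}^3f(x_j).
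\]
Let $\vol(T)$ be the maximum of $2\sum_\Delta W(\Delta)$ over all angle
structures.
\end{definition}

All $x_j$ lie in $[0,\pi/2]$, and $x_1+x_2+x_3=\frac\pi2+x_0$. On this
interval $f\geq0$ and $f''(x)=-2/\sin2x$, so $W$ is non-negative and
concave in the angles. If all three angles are $\pi/3$, then $W$ equals
$W_0:=\frac52\vtet$.

We use the circle packing theorem \cite{Thurston,CdV} (see also
\cite[Proposition~10.4]{Luo}) in the following form. A quasi-simplicial
triangulation of $F$ can be realized geodesically in some hyperbolic
metric, with numbers $r_v>0$ such that each edge $vv'$ has length
$r_v+r_{v'}$. On the torus the same holds with a Euclidean metric.

\begin{proposition}\label{Prop:volume}
If $D$ is a twist-reduced diagram of $K$, then $\vol(K)<\vol(T(D))$. For
the links $K_k$ given by the diagrams $D_k$ of Lemma~\ref{Lem:T},
$\vol(K_k)\to\vol(T)$ as $k\to\infty$ through even integers.
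\end{proposition}
\begin{proof}
Let $L$ be obtained from $K$ by adding a crossing circle around each
twist region, and let $T=T(D)$. We show that $F\times I-L$ is hyperbolic
with totally geodesic boundary and volume $\vol(T)$. The proposition then
follows from Thurston's theorems on Dehn filling \cite{Thurston}, applied
to the double along the boundary: volume strictly decreases under
hyperbolic filling, and converges as the slopes tend to infinity.

Remove all full twists, and cut along the crossing disks and the
projection surface. As in \cite[Appendix]{Lackenby} and \cite{KP,PRS},
this decomposes $F\times I-L$ into two copies of $P=F\times[0,1]$. On
$F\times\{0\}$ there is a white face for each vertex of $T$, an ideal
vertex for each edge, and a shaded triangle for each triangle. The two
copies are glued by the identity on white faces. The shaded faces are
glued in pairs, in a way that depends on the half-twists. We realize $P$
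geometrically using the circle packing.

Place a triangle $\Delta$ of the packing, with radii $r_1,r_2,r_3$, in a
plane $\Pi\subset\mathbb H^3$. Consider the three circles of radius $r_i$
about its vertices, and its incircle, which crosses them orthogonally at
their points of tangency. Project these four circles orthogonally to the
sphere at infinity on one side of $\Pi$. They bound three white planes
and one shaded plane. Let $P_\Delta$ be the polyhedron that lies over
$\Delta$, between $\Pi$ and these four planes. It has an ideal vertex
over each point of tangency. Its dihedral angles are right angles, except
for the angle $\alpha_i$ along the edge over the $i$th vertex of
$\Delta$. That edge has length $-\log\tanh(r_i/2)$.

Gluing the polyhedra $P_\Delta$ along their vertical sides gives $P$,
with totally geodesic boundary $F\times\{1\}$ and with white and shaded
faces meeting at right angles. Truncate each ideal vertex so that both
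shaded sides of its rectangular link have length $1$. All shaded faces
are then ideal triangles with the same symmetric choice of horocycles.
So the face pairings are realized by isometries that match the
horospheres. Four right angles meet at every edge. Hence we obtain the
complete structure on $F\times I-L$.

Next we show that $\vol(P_\Delta)=W(\Delta)$. With $a=r_2+r_3$,
Delambre's formulas for a hyperbolic triangle read
\[
\frac{\cos\frac{\alpha_2+\alpha_3}{2}}{\sin\frac{\alpha_1}{2}}
=\frac{\cosh(r_1+\frac a2)}{\cosh\frac a2},\qquad
\frac{\cos\frac{\alpha_2-\alpha_3}{2}}{\sin\frac{\alpha_1}{2}}
=\frac{\sinh(r_1+\frac a2)}{\sinh\frac a2}.
\]
Applying $y\mapsto(y-1)/(y+1)$ to both gives
\[
\frac{\tan x_0}{\tan x_1}=\tanh\frac{r_1}{2}\,\tanh\frac{r_1+a}{2},\qquad
\tan x_2\tan x_3=\frac{\tanh(r_1/2)}{\tanh((r_1+a)/2)}.
\]
Therefore
\begin{equation}\label{Eqn:dW}
\frac{\partial W}{\partial\alpha_1}
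=\frac14\log\frac{\tan x_0\tan x_2\tan x_3}{\tan x_1}
=\frac12\log\tanh\frac{r_1}{2},
\end{equation}
and similarly for $\alpha_2,\alpha_3$. By the Schl\"afli formula
\cite{Milnor}, $\vol(P_\Delta)$ has the same derivatives. As all
$\alpha_i\to0$, the polyhedron converges to the regular ideal octahedron,
and $W\to4f(\pi/4)=\voct$. So the two functions agree.

By \eqref{Eqn:dW}, the derivative of $\sum W$ with respect to a corner
angle depends only on the vertex at that corner. Angle sums at vertices
are fixed, so by concavity the angles of the packing maximize $\sum W$
among all angle structures. Thus $2\vol(P)=\vol(T)$.
\end{proof}

Together with Lemma~\ref{Lem:T}, this shows that
\begin{equation}\label{Eqn:V}
V_g(t)=\max_T\vol(T),
\end{equation}
where $T$ ranges over the $2$--colored quasi-simplicial triangulations of
$F$ with $2t$ triangles.

\begin{proposition}\label{Prop:Jensen}
If $T$ is quasi-simplicial with $2t$ triangles, then
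$\vol(T)\leq t\,\Phi(\pi(g-1)/2t)$. Equality holds if all vertices have
the same degree.
\end{proposition}
\begin{proof}
In any angle structure, $\sum\eps=2\pi t-2\pi(t+\chi)=4\pi(g-1)$. So the
mean of $x_0$ over the triangles is $x=\pi(g-1)/2t$, and the mean of the
remaining $x_i$ is $\frac\pi6+\frac x3$. By Jensen's inequality,
\[
2\sum_\Delta W(\Delta)\leq4t\left(f(x)+3f\left(\tfrac\pi6+\tfrac x3\right)\right)=t\,\Phi(x).
\]
If every degree is $d$, the constant angle structure $2\pi/d$ gives
equality.
\end{proof}

\section{Surfaces of fixed genus}\label{Sec:Fixed}

For fixed $g$, Proposition~\ref{Prop:Jensen} gives
$\vol(T)\leq10\vtet\,t+2\pi(g-1)\log t+O(1)$. The coefficient $2\pi$ is
too large because vertex degrees are integers, which forces the curvature
of $T$ to concentrate. In this section, $C$ denotes an absolute constant
that may change from line to line, and implied constants may depend on
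$g$.

\begin{theorem}\label{Thm:upper}
Every quasi-simplicial triangulation $T$ of $F$ with $2t$ triangles
satisfies $\vol(T)\leq10\vtet\,t+\frac{13\pi}{7}(g-1)\log t+C_g$.
\end{theorem}

We prove this after two lemmas. For a vertex $v$, put
$\kappa_v=\frac\pi3(\deg v-6)$, so that $\sum\kappa_v=4\pi(g-1)$. Let $S$
be the set of vertices with $\kappa_v\neq0$, and let
$N=\sum|\deg v-6|\geq12$. Let $\Sigma$ be the flat cone surface in which
the triangles of $T$ are equilateral with side $1$. Its cone points are
the points $v\in S$, with angles $2\pi+\kappa_v$.

\begin{lemma}\label{Lem:dual}
Let $u$ be any real function on the vertices of $T$. For a triangle
$\Delta$, let $\bar u$ be the mean of the values $u_1,u_2,u_3$ at its
corners, and let $p_i=u_i-\bar u$. Then
\[
\tfrac12\vol(T)\leq5\vtet\,t-\frac12\sum_v\kappa_vu_v
+\sum_\Delta\Big(\sqrt3\,e^{2\bar u}+\sum_{i=1}^3\varphi(p_i)\Big),
\]
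where $\varphi(p)=\min\big(\frac14p^2,\ \frac{\sqrt3}{8}p^2+\frac1{24}|p|^3\big)$.
\end{lemma}
\begin{proof}
Note that $f'(\pi/6)=\log\sqrt3$. Consider
\[
f^*(p)=\max_x\Big(f(x)-f(\tfrac\pi6)-(\log\sqrt3+p)(x-\tfrac\pi6)\Big).
\]
The maximum occurs where $\tan x=e^{-p}/\sqrt3$. Thus $f^*$ and its
derivative vanish at $0$, its second derivative is $\frac12\sin2x$, and
its third is $-\frac14\sin4x$. By Taylor's theorem, $f^*\leq\varphi$.

Take any angle structure. In each triangle,
\[
\sum_{i=1}^3(x_i-\tfrac\pi6)=x_0,\qquad
\sum_{i=1}^3p_i(x_i-\tfrac\pi6)=2\bar u\,x_0+\frac12\sum_{i=1}^3u_i(\alpha_i-\tfrac\pi3).
\]
Also $f(x_0)\leq x_0(1-\log x_0)$, since $\tan y\geq y$. Hence
\[
W(\Delta)\leq W_0+\sum_i\varphi(p_i)+\frac12\sum_iu_i(\alpha_i-\tfrac\pi3)
+x_0\big(1-\log x_0+\log\sqrt3+2\bar u\big).
\]
The maximum of the last term over $x_0\geq0$ is $\sqrt3\,e^{2\bar u}$.
Sum over the triangles, and use that the numbers $\alpha-\frac\pi3$ at
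the corners at $v$ add up to $-\kappa_v$.
\end{proof}

\begin{lemma}\label{Lem:balls}
For every $R\geq0$ there is a Lipschitz function $\psi$ on $\Sigma$,
constant on the ball of radius $N$ about each point of $S$, such that
\begin{enumerate}
\item $\displaystyle\frac14\int|\nabla\psi|^2-\frac12\sum_v\kappa_v\psi(v)\leq-\frac\pi7(g-1)R$,
\item $\displaystyle\int|\nabla\psi|^3\leq1$,
\item $\displaystyle\int e^{2\psi}\leq\area(\Sigma)+CN^4e^{2R}$.
\end{enumerate}
For $R=0$, one can take $\psi=0$.
\end{lemma}
\begin{proof}
We grow closed balls of radius $\rho_v(s)$ about the points $v\in S$,
starting from $\rho_v(0)=N$. Call the components of their union at time
$s$ \emph{clusters}. For a cluster $Z$, put
\[
\kappa(Z)=\sum_{v\in Z\cap S}\kappa_v,\quad
m(Z)=\sum_{v\in Z\cap S}(2\pi+|\kappa_v|),\quad
\sigma(Z)=\frac{Ne^s\,m(Z)}{2\pi+|\kappa(Z)|}\geq Ne^s.
\]
Let all radii in $Z$ grow at speed $\sigma(Z)$. Clusters can only merge,
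so this defines the radii for all $s$, with finitely many merging times.
Between these times, each cluster grows through its metric neighborhoods.
We claim that
\begin{equation}\label{Eqn:length}
\length(\partial Z)\leq Ne^s\,m(Z).
\end{equation}

The proof is the classical estimate for parallel curves
\cite{Fiala,Hartman}. For distinct $v,v'\in S$ we always have
$|\rho_v-\rho_{v'}|<d(v,v')$. Indeed, the two balls are disjoint as long
as they lie in different clusters, and they grow at equal speeds
afterwards. It follows that each point of $\partial Z$ is the end of a
straight segment of length $\rho_v$ from some $v\in Z\cap S$ that passes
through no other cone point. Let $E_v$ be the set of directions at $v$
for which such a segment ends outside all the open balls. Two distinct
families of segments share only finitely many endpoints, so
$\length(\partial Z)=\sum\rho_v|E_v|$. This gives \eqref{Eqn:length} at
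$s=0$, because $|E_v|\leq2\pi+\kappa_v$. By the triangle inequality, the
sets $E_v$ shrink as $s$ grows. So it suffices to bound the derivative of
the length for almost every $s$.

Apart from finitely many times in any bounded interval, $\partial Z$ is
empty or consists of finitely many circular arcs meeting transversely in
pairs. Let $\beta_i$ be the angles of these arcs. At the corners,
$\partial Z$ turns away from $Z$ through angles $\theta_j\in(0,\pi)$.
Moving outward at unit speed lengthens the $i$th arc at rate $\beta_i$,
while the $j$th corner removes length at rate $2\tan(\theta_j/2)$. If
$\partial Z$ is non-empty, the Gauss-Bonnet formula gives
\[
\sum\beta_i-\sum2\tan\frac{\theta_j}{2}\leq\sum\beta_i-\sum\theta_j
=2\pi\chi(Z)+\kappa(Z)\leq2\pi+|\kappa(Z)|.
\]
So the length grows at rate at most $Ne^sm(Z)$. Since $m$ is additive
when clusters merge, \eqref{Eqn:length} follows.

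Call $Z$ \emph{positive} if $\kappa(Z)>0$, and define
\[
\psi(y)=\tfrac17\,\big|\{s\in[0,R]: y\text{ lies in a positive cluster at time }s\}\big|.
\]
This is constant on each initial ball. Splitting $[0,R]$ at the merging
times writes $\psi$ as a finite sum of Lipschitz functions of the
distances to clusters. Almost everywhere, $|\nabla\psi|=1/(7\sigma(Z))$
at points swept out by a positive cluster $Z$, and $\nabla\psi=0$ at all
other points.

A positive cluster has $\kappa(Z)\geq\pi/3$, because degrees are
integers. By \eqref{Eqn:length},
\[
\length(\partial Z)\leq\sigma(Z)(2\pi+\kappa(Z))\leq7\sigma(Z)\kappa(Z).
\]
Let $\kappa_+(s)$ be the sum of $\kappa(Z)$ over the positive clusters,
so that $4\pi(g-1)\leq\kappa_+\leq\pi N/3$. The coarea formula gives
\[
\int|\nabla\psi|^2\leq\frac17\int_0^R\kappa_+\,ds=\sum_v\kappa_v\psi(v),
\qquad
\int|\nabla\psi|^3\leq\int_0^R\frac{\kappa_+}{49Ne^s}\,ds\leq1.
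\]
This proves (2), and the left side of (1) is at most
$-\frac1{28}\int_0^R\kappa_+\,ds\leq-\frac\pi7(g-1)R$.

For (3), note that $\sum m(Z)\leq7\pi N/3$. So the initial clusters have
total area at most $CN^3$, and by \eqref{Eqn:length} the total area grows
at rate at most $CN^4e^{2s}$. We have $\psi\leq R/7$ everywhere,
$\psi\leq(R-s)/7$ at points first reached at time $s\leq R$, and $\psi=0$
at points not reached by time $R$. Integrating gives (3).
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{Thm:upper}}]
Take $\psi$ from Lemma~\ref{Lem:balls}, with
$R=\max(0,\frac12\log t-2\log N)$. Then $\int e^{2\psi}\leq Ct$.

For a vertex $v$, let $U_v\subset\Sigma$ be its dual cell, bounded by the
segments from the centers of the triangles to the midpoints of their
sides. Let $\psi_v$ be the mean of $\psi$ over $U_v$. Then
$\psi_v=\psi(v)$ for $v\in S$. If an edge $vv'$ lies within distance $3$
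of $S$, then $\psi_v=\psi_{v'}$. Otherwise, in a flat chart, $U_v$ is a
hexagon of area $\sqrt3/2$, and $U_{v'}$ is its translate by the edge
vector $e$. For $k=2,3$, Jensen's inequality gives
\[
|\psi_v-\psi_{v'}|^k\leq\frac2{\sqrt3}\int_{U_v}\int_0^1|\partial_e\psi(y+\lambda e)|^k\,d\lambda\,dy.
\]
The hexagons tile the plane. So when we sum over edges, each point is
counted with total weight at most $1$ for each of the three edge
directions. The three squares $|\partial_e\psi|^2$ add up to
$\frac32|\nabla\psi|^2$. Therefore
\begin{equation}\label{Eqn:discrete}
\sum_{\rm edges}|\psi_v-\psi_{v'}|^2\leq\sqrt3\int|\nabla\psi|^2,\qquad
\sum_{\rm edges}|\psi_v-\psi_{v'}|^3\leq C.
\end{equation}

We apply Lemma~\ref{Lem:dual} to
\[ u_v=-\tfrac12\log t+\psi_v+\tfrac17\operatorname{sign}(\kappa_v). \]
The linear term is
\[
-\frac12\sum\kappa_vu_v=\pi(g-1)\log t-\frac12\sum\kappa_v\psi(v)-\frac{\pi N}{42}.
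\]
Since $\area(U_v)$ is proportional to $\deg v$, Jensen's inequality gives
$\sum_\Delta e^{2\bar u}\leq Ct^{-1}\int e^{2\psi}\leq C$.

In any triangle, $\sum p_i^2=\frac13\sum_{i<j}(u_i-u_j)^2$, and every
edge is a side of two triangles. By \eqref{Eqn:discrete}, the triangles
with no corner in $S$ contribute at most $\frac14\int|\nabla\psi|^2+C$ to
the sum of the $\varphi(p_i)$. On any other triangle, $\psi_v$ has the
same value at all three corners. Using $\varphi(p)\leq p^2/4$, these
triangles contribute at most
\[ \frac14\cdot\frac1{49}\sum_{v\in S}\deg v\leq\frac N{28}. \]
Now $\frac\pi{42}-\frac1{28}>\frac1{30}$. So by
Lemma~\ref{Lem:balls}(1),
\begin{align*}
\tfrac12\vol(T)&\leq5\vtet\,t+\pi(g-1)\log t-\frac\pi7(g-1)R-\frac N{30}+C\\
&\leq5\vtet\,t+\frac{13\pi}{14}(g-1)\log t
+\Big(\frac{2\pi}{7}(g-1)\log N-\frac N{30}\Big)+C.
\end{align*}
The expression in parentheses is bounded above in terms of $g$ alone.
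\end{proof}

The proof suggests that extremal triangulations have widely separated
vertices of degree $7$. We now confirm that such triangulations attain
the bound.

\begin{theorem}\label{Thm:lower}
For every sufficiently large $t$, there is a $2$--colored
quasi-simplicial triangulation $T$ of $F$ with $2t$ triangles and
$\vol(T)\geq10\vtet\,t+\frac{13\pi}{7}(g-1)\log t-O(1)$.
\end{theorem}
\begin{proof}
By \cite{EEK}, a closed orientable surface has a tessellation of type
$\{p,q\}$ whenever the numbers of cells required by its Euler
characteristic are positive integers. So $F$ has a triangulation $T_1$
with $28(g-1)$ triangles and $12(g-1)$ vertices, all of degree $7$.
Subdivide each triangle into $n^2$ triangles to obtain $T_n$, which has
$2t_n$ triangles for $t_n=14(g-1)n^2$. Its flat cone surface $\Sigma_n$
is non-positively curved, so $T_n$ is quasi-simplicial.

In $T_3$, color the vertices and face centers of $T_1$ with $A$, and the
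other vertices with $B$. Each triangle then has exactly one $A$--vertex.
Let $n=3m$ with $m$ odd. In each triangle of $T_3$, color the rows of
vertices of $T_n$ alternately $B,A,\ldots,B,A$, starting from the side
opposite the $A$--vertex. This makes $T_n$ $2$--colored.

\smallskip\noindent\emph{The case $t=t_n$.}
Let $r$ denote the distance to the nearest cone point. On $\Sigma_1$,
choose a vector field which is smooth away from the cone points, has
constant divergence $-4\pi/(7\sqrt3)$ there, and equals
$\big(\frac1{7r}-\frac{2\pi r}{7\sqrt3}\big)\partial_r$ near each cone
point. Each cone point is then a source of strength $\pi/3$, and each
triangle absorbs $\pi/7$. Such a field exists because these totals agree:
cut off the radial fields, and correct the divergence by a field with
compact support in the complement of the cone points.

Rescale this field, preserving fluxes, to a field $X$ on $\Sigma_n$. Each
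triangle of $T_n$ absorbs $\eps=\pi/(7n^2)$, and
\[ |X|=\frac1{7r}+O\Big(\frac1n\Big),\qquad |\nabla X|=O(r^{-2}). \]
For the $i$th corner of a triangle $\Delta$, at a vertex $v$, let $y_i$
be the flux of $X$ into $U_v$ across $\partial U_v\cap\Delta$. Set
$\alpha_i=\frac\pi3-\frac\eps3+y_i$. In each triangle $\sum y_i=0$. By
the divergence theorem, the angles at each vertex add up to $2\pi$. The
arc $\partial U_v\cap\Delta$ has length $1/\sqrt3$ and lies in
$r\geq\frac12$, so $|y_i|<\frac15$ for large $n$. Thus we have an angle
structure.

Here $x_i=\frac\pi6+\frac\eps{12}+\frac{y_i}2$, and
$f''(\pi/6)=-4/\sqrt3$. By Taylor's theorem,
\[
W(\Delta)\geq W_0+\frac\eps4\log\frac1\eps-\frac1{2\sqrt3}\sum y_i^2
-C\Big(\eps+\sum|y_i|^3\Big).
\]
For a constant field, $y_i=\frac12X\cdot\nu_i$, where
$\nu_1,\nu_2,\nu_3$ are unit vectors at mutual angles $2\pi/3$. So in
general, evaluating $X$ and $r$ at the center of $\Delta$,
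\[
\frac1{2\sqrt3}\sum y_i^2=\frac14\area(\Delta)\,|X|^2+O(r^{-3}),\qquad
\sum|y_i|^3=O(r^{-3}).
\]
The sums of $r^{-3}$ and of $\eps$ over all triangles are $O(1)$. The
$12(g-1)$ cone points have angle $7\pi/3$, and their mutual distances are
comparable to $n$. Hence
\[
\frac14\int_{r\geq1}|X|^2=\frac14\cdot12(g-1)\cdot\frac{7\pi}{3}\cdot\frac{\log n}{49}+O(1)
=\frac\pi7(g-1)\log n+O(1).
\]
Also $\sum_\Delta\frac\eps4\log\frac1\eps=2\pi(g-1)\log n+O(1)$. Therefore
\[ \sum_\Delta W(\Delta)\geq5\vtet\,t_n+\frac{13\pi}{7}(g-1)\log n-O(1). \]
Since $\log t_n=2\log n+O(1)$, this is the required bound.

\smallskip\noindent\emph{The general case.}
Choose $n$ as above with $t_n\leq t<t_{n+6}$, so that $t-t_n=O(n)$. Fix a
triangle of $T_3$ that contains no cone point. Inside it, take a straight
edge path of length $\ell\geq2$ that crosses the rows, so its colors
alternate. Slit $T_n$ open along this path. This gives two paths
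$a_0\cdots a_\ell$ and $b_0\cdots b_\ell$, with $a_0=b_0$ and
$a_\ell=b_\ell$, whose vertices keep their colors. Fill the slit with
$2\ell-2$ triangles by adding edges $a_ib_i$ for $0<i<\ell$ and
$a_ib_{i+1}$ for $0<i<\ell-1$. The result is $2$--colored and
quasi-simplicial.

Keep the old angles on the old triangles. Give the end triangles
$a_0a_1b_1$ and $a_\ell b_{\ell-1}a_{\ell-1}$ the angles
$0,\frac\pi3,\frac{2\pi}3$ in that order, and give all other new corners
the angle $\frac\pi3$. The new angles add up to $\pi$ at each $a_i$ and
$b_i$ with $0<i<\ell$. The old angles at these two vertices add up to
$\pi+\xi_i$ and $\pi-\xi_i$, where $\xi_i=O(1/n)$. Transfer $\xi_i$ from
the corner at $a_i$ to the corner at $b_i$ in one triangle containing the
edge $a_ib_i$. This gives an angle structure. The two end triangles have
$W\geq0$, and the other new triangles have $W\geq W_0-O(1/n)$. So the
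slit adds at least $(2\ell-2)W_0-O(1)$ to $\sum W$.

For large $n$, we can add exactly $2(t-t_n)$ triangles using $O(1)$
disjoint slits on parallel lines. The theorem follows.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{Thm:Intro}}]
Take a twist-reduced diagram. By Theorem~\ref{Thm:coeff},
$|b_{n+1}|=e_A-v_A-\eta_A$ and $|b_{m-1}|=e_B-v_B-\eta_B$. So
Lemma~\ref{Lem:twist} gives the formula for $t$, with
$\eta=\eta_A+\eta_B$. The lower bound, and the upper bound for $g=1$, are
\eqref{Eqn:KP}. For $g\geq2$, the upper bounds follow from
Proposition~\ref{Prop:volume}, together with
Proposition~\ref{Prop:Jensen} and Theorem~\ref{Thm:upper}. The last
inequality in \eqref{Eqn:all} holds because $t\geq2g$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{Thm:Sharp}}]
Part (b) follows from \eqref{Eqn:V} and Theorems~\ref{Thm:upper}
and~\ref{Thm:lower}.

For (a), by \eqref{Eqn:V} and Proposition~\ref{Prop:Jensen} it suffices
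to find $2$--colored triangulations of constant degree $d\geq7$. They are
quasi-simplicial, since they are realized by equilateral hyperbolic
triangles, and they satisfy $6t=d(t+\chi)$.

For $t=2g$, let $G_A$ be a cellularly embedded graph with one vertex and
one face, and let $G_B$ be its dual. Joining the two vertices through
each corner of $G_A$ gives a quadrangulation with $2g$ faces, in which
both vertices have degree $4g$. Add the $A$--diagonal in $g$ of the faces
and the $B$--diagonal in the others. Both degrees become $6g$. It follows
that $V_g(2g)/2g\to\Phi(\pi/4)=4\voct$ as $g\to\infty$.

For general $d$, the $(2,3,d)$ triangle group is residually finite. So
some closed orientable surface has a simplicial triangulation of constant
degree $d$. Its dual cubic graph has no bridge, and hence has a perfect
matching by Petersen's theorem. Deleting the corresponding edges leaves a
quadrangulation, which becomes bipartite in a cover of degree at most
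$2$. The triangulation of that cover is $2$--colored, as are those of its
finite covers.
\end{proof}

\begin{proof}[{\bf Proof of Corollary~\ref{Cor:tau}}]
By \cite[Proposition~3.3]{CK}, these diagrams satisfy
$\tau\leq t\leq2\tau$. So both inequalities follow from
Theorem~\ref{Thm:Intro}. Example~2 below shows that $20\vtet$ is best
possible.
\end{proof}

\begin{question}
For fixed $g$, what is the limit inferior of $\vol(K)/t$ as
$t\to\infty$? Is it larger than $\voct/2$?
\end{question}

\section{Examples}\label{Sec:Examples}

\subsection*{Example 1}
We show that the Jones-Krushkal polynomial cannot replace $\JJ_K$ in
Theorem~\ref{Thm:Intro}. Two parallel strands cut the torus into two
annuli. Let $\sigma_1$ and $\sigma_2$ denote a positive crossing of the
strands across the first and the second annulus. Any word with $n$
letters $\sigma_1$ and $n$ letters $\sigma_2^{-1}$ closes up to a
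cellularly embedded alternating diagram of writhe $0$.

The weight of a state $s$ in $J_K$ depends only on $b(s)-a(s)$, on the
number of circles, and on the rank of their span in $H_1(F)$
\cite{BoK,CK}. Suppose $s$ uses the unoriented smoothing at $i$ letters
$\sigma_1$ and $j$ letters $\sigma_2^{-1}$. Then $b(s)-a(s)$ depends only
on $i$ and $j$. If $i=j=0$, the state is the original pair of strands.
Otherwise it has $i+j$ circles, one between each pair of cyclically
consecutive unoriented smoothings. Such a circle is contractible if the
two letters agree, and it runs once across both annuli if they differ. So
the rank is $1$ if $ij>0$, and $0$ otherwise. Hence $J_K$ depends only on
$n$, and not on the order of the letters.

The closure $K_n$ of $(\sigma_1\sigma_2^{-1})^n$ is a quotient of the
square weave, with $t=2n$. For $n\geq3$, the closure $K_n'$ of
$\sigma_1^n\sigma_2^{-n}$ comes by Lemma~\ref{Lem:T} from a triangulation
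with two vertices of degree $6$, and has $t=2$. By \eqref{Eqn:KP},
\[ J_{K_n}=J_{K_n'},\qquad \vol(K_n)\geq n\,\voct,\qquad \vol(K_n')<20\vtet. \]
Both diagrams are reduced in the sense of \cite{CK}. So without the
strongly reduced hypothesis, no function of $J_K$ determines the volume
up to bounded additive and multiplicative error.

\subsection*{Example 2}
Fix $g\geq2$, and take closed surfaces of genus $1$ and $g-1$. On each,
take the barycentric subdivision of a simplicial triangulation, with the
original vertices colored $A$ and the others $B$. Give it the angles of
its circle packing, and slit it open along one monochromatic edge. Join
the two boundary $2$--cycles by a cylinder of circumference $2$ made of
$2m$ layers of four equilateral triangles. Color the $2m+1$ rows of
vertices alternately $B,A,\ldots,B$.

The resulting triangulation $T$ has genus $g$, is $2$--colored, and has
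no loops. Its only multiple edges are the rows, which are essential
separating curves. So $T$ is quasi-simplicial, and the diagrams $D_k$ are
strongly reduced. The two twist regions in each row form a
null-homologous $2$--cycle, so they are counted once by $\tau$. Hence
$t=4m+O(1)$ and $\tau\leq2m+O(1)$.

Give each corner in the cylinder the angle $\pi/3$, except for the
corners on its two boundary rows, which get the angle $0$. This is an
angle structure, so $\vol(T)\geq2(8m-8)W_0$. By
Proposition~\ref{Prop:volume}, for large even $k$,
\[ \vol(K_k)\geq40\vtet\,m-O(1)\geq20\vtet\,\tau-O(1). \]
Letting $m\to\infty$ completes the proof of Corollary~\ref{Cor:tau}.

\subsection*{Example 3}
For $g\geq2$, consider the alternating diagram whose Tait graphs each
have one vertex and $2g$ loops. It lifts to the tiling of $\mathbb H^2$
by right-angled $4g$--gons, so it is weakly prime and twist-reduced, with
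$c=t=2g$. A hyperbolic link in $F\times I$ with $c$ crossings has volume
at most $2\voct\,c$ \cite{ACM}. Thus
\[ (4g-3)\voct\leq\vol(K)\leq4g\,\voct, \]
where the left side is the lower bound in \eqref{Eqn:all}. So both the
lower bound and the upper bound $4\voct\,t$ are asymptotically sharp for
$t=2g\to\infty$.

\begin{thebibliography}{99}

\bibitem{Adams} C.~Adams et al., \emph{Hyperbolicity of links in thickened surfaces}, Topology Appl. \textbf{256} (2019).

\bibitem{ACM} C.~Adams, A.~Calderon and N.~Mayer, \emph{Generalized bipyramids and hyperbolic volumes of alternating $k$-uniform tiling links}, Topology Appl. \textbf{271} (2020).

\bibitem{AST} I.~Agol, P.~Storm and W.~Thurston, \emph{Lower bounds on volumes of hyperbolic Haken 3-manifolds}, with an appendix by N.~Dunfield, J. Amer. Math. Soc. \textbf{20} (2007), 1053--1077.

\bibitem{BaK} B.~Bavier and E.~Kalfagianni, \emph{Guts, volume and skein modules of 3-manifolds}, arXiv:2010.06559.

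\bibitem{BS} A.~Bobenko and B.~Springborn, \emph{Variational principles for circle patterns and Koebe's theorem}, Trans. Amer. Math. Soc. \textbf{356} (2004), 659--689.

\bibitem{BoK} H.~Boden and H.~Karimi, \emph{The Jones-Krushkal polynomial and minimal diagrams of surface links}, Ann. Inst. Fourier \textbf{72} (2022), 1437--1475.

\bibitem{BKS} H.~Boden, H.~Karimi and A.~Sikora, \emph{Adequate links in thickened surfaces and the generalized Tait conjectures}, Algebr. Geom. Topol. \textbf{23} (2023), 2271--2308.

\bibitem{CK} A.~Champanerkar and I.~Kofman, \emph{A volumish theorem for alternating virtual links}, arXiv:2010.08499.

\bibitem{CdV} Y.~Colin de Verdi\`ere, \emph{Un principe variationnel pour les empilements de cercles}, Invent. Math. \textbf{104} (1991), 655--669.

\bibitem{DL} O.~Dasbach and X.-S.~Lin, \emph{A volumish theorem for the Jones polynomial of alternating knots}, Pacific J. Math. \textbf{231} (2007), 279--291.

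\bibitem{EEK} A.~Edmonds, J.~Ewing and R.~Kulkarni, \emph{Regular tessellations of surfaces and $(p,q,2)$-triangle groups}, Ann. of Math. \textbf{116} (1982), 113--132.

\bibitem{Fiala} F.~Fiala, \emph{Le probl\`eme des isop\'erim\`etres sur les surfaces ouvertes \`a courbure positive}, Comment. Math. Helv. \textbf{13} (1941), 293--346.

\bibitem{Hartman} P.~Hartman, \emph{Geodesic parallel coordinates in the large}, Amer. J. Math. \textbf{86} (1964), 705--727.

\bibitem{HP} J.~Howie and J.~Purcell, \emph{Geometry of alternating links on surfaces}, Trans. Amer. Math. Soc. \textbf{373} (2020), 2349--2397.

\bibitem{Jerrard} R.~Jerrard, \emph{Lower bounds for generalized Ginzburg-Landau functionals}, SIAM J. Math. Anal. \textbf{30} (1999), 721--746.

\bibitem{KP} E.~Kalfagianni and J.~Purcell, \emph{Alternating links on surfaces and volume bounds}, arXiv:2004.10909.

\bibitem{Kindred} T.~Kindred, \emph{The virtual flyping theorem}, arXiv:2210.03720.

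\bibitem{Kuperberg} G.~Kuperberg, \emph{What is a virtual link?}, Algebr. Geom. Topol. \textbf{3} (2003), 587--591.

\bibitem{Kwon} A.~Kwon, \emph{Fully augmented links in the thickened torus}, arXiv:2007.12773.

\bibitem{Lackenby} M.~Lackenby, \emph{The volume of hyperbolic alternating link complements}, with an appendix by I.~Agol and D.~Thurston, Proc. London Math. Soc. \textbf{88} (2004), 204--224.

\bibitem{Luo} F.~Luo, \emph{Rigidity of polyhedral surfaces}, arXiv:math/0612714.

\bibitem{Milnor} J.~Milnor, \emph{The Schl\"afli differential equality}, Collected Papers, Vol.~1, Publish or Perish, 1994.

\bibitem{PRS} J.~Purcell, C.~Reid and J.~Stewart, \emph{Geometry of fully augmented links in doubled 3-manifolds}, arXiv:2310.18976.

\bibitem{Rivin} I.~Rivin, \emph{Euclidean structures on simplicial surfaces and hyperbolic volume}, Ann. of Math. \textbf{139} (1994), 553--580.

\bibitem{Sandier} E.~Sandier, \emph{Lower bounds for the energy of unit vector fields and applications}, J. Funct. Anal. \textbf{152} (1998), 379--403.

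\bibitem{Thurston} W.~Thurston, \emph{The geometry and topology of three-manifolds}, Princeton lecture notes, 1980, Chapters 5, 6 and 13.

\bibitem{Will} D.~Will, \emph{Homological polynomial coefficients and the twist number of alternating surface links}, arXiv:2011.12274.

\end{thebibliography}

\end{document}
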